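\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand{\fsL}{\mathrm{L}}
\newcommand{\fsC}{\mathcal{C}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\Dl}{\underline{D}}
\newcommand{\Du}{\overline{D}}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\newcommand\indic[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\title{A short proof of regularity and mass conservation for diffusive
coagulation-fragmentation with a linear coagulation rate, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouton recently showed that the discrete coagulation-fragmentation system with diffusion has a global smooth, mass-conserving solution in dimension $d\le2$, if $a_{i,j}\le C(i+j)$ and the diffusion rates stay between two positive constants. We give a simpler proof, which uses neither duality lemmas nor a bootstrap in Lebesgue spaces. It rests on one pointwise estimate for the heat semigroup applied to the mass density.

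The argument works in every dimension. In particular, it removes the decay conditions on the reaction rates that were needed for $d=3,4$.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Let $\Omega\subset\R^d$ be a bounded domain of class $\fsC^\infty$, with outer normal $n$. The concentrations $c_i(t,x)$ of diffusing clusters of size $i\in\N^*=\{1,2,\dots\}$, which can merge and break up, obey the system
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
&\partial_tc_i-d_i\Delta c_i=R_i(c):=Q_i(c)+F_i(c)\quad&&\text{in }[0,T]\times\Omega,\\
&\nabla c_i\cdot n=0&&\text{on }[0,T]\times\partial\Omega,\\
&c_i(0,\cdot)=c_{i,\init}\ge0&&\text{in }\Omega,
\end{aligned}
\right.
\end{equation}
with coagulation and fragmentation terms
\begin{align}
Q_i(c)&:=\frac12\sum_{j<i}a_{j,i-j}c_jc_{i-j}-\sum_{j\ge1}a_{i,j}c_ic_j,\label{eq:Q}\\
F_i(c)&:=\sum_{j>i}B_j\beta_{j,i}c_j-B_ic_i.\label{eq:F}
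\end{align}
All the coefficients are non-negative. Our hypotheses are those of \cite[Theorem~1]{Bou26}: for some $C_a,C_B,\Dl,\Du>0$ and $m\in\N$, called the parameters,
\begin{enumerate}[label={(A\arabic*)}]
\item\label{A1} \textit{Symmetric coagulation:} $a_{i,j}=a_{j,i}$.
\item\label{A2} \textit{At most linear coagulation:} $a_{i,j}\le C_a(i+j)$.
\item\label{A3} \textit{At most polynomial fragmentation:} $B_i\le C_Bi^m$.
\item\label{A4} \textit{Mass-preserving fragmentation:} $B_1=0$, and $\sum_{j<i}j\beta_{i,j}=i$ for $i\ge2$.
\item\label{A5} \textit{Bounded, non-degenerate diffusion:} $\Dl\le d_i\le\Du$.
\end{enumerate}
(The conventions $c_{i,\init}\ge0$ and $B_1=0$ are implicit in \cite{Bou26}.)

If $c_i$ decays faster than every power of $i$, rearranging the sums gives
\begin{equation}\label{eq:weak}
\sum_ii^kR_i(c)=\frac12\sum_{i,j}a_{i,j}c_ic_j\big((i+j)^k-i^k-j^k\big)
-\sum_iB_ic_i\Big(i^k-\sum_{j<i}j^k\beta_{i,j}\Big).
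\end{equation}
This vanishes for $k=1$, so the total mass $\int_\Omega\sum_iic_i$ is constant as long as the decay persists. A loss of mass towards infinite sizes is known as \emph{gelation}. For spatially homogeneous solutions, linear growth of $a_{i,j}$ is the threshold for this phenomenon, see \cite{BC90,LM04}.

\begin{defi}
A classical solution to \eqref{eq:system} is a sequence of functions on $[0,T]\times\overline\Omega$, of class $\fsC^1$ in $t$ and $\fsC^2$ in $x$, for which the series in \eqref{eq:Q} and \eqref{eq:F} converge absolutely, $Q_i(c)$ and $F_i(c)$ are continuous, and \eqref{eq:system} holds pointwise.
\end{defi}

Formal differentiation of \eqref{eq:system} expresses each $\partial_t^\nu c_i(0,\cdot)$, $\nu\in\N$, in terms of the initial data. As usual, the data are called \emph{compatible} if all these functions satisfy the Neumann condition. This is necessary for smoothness up to $t=0$.

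\subsection{Main results}

\begin{theo}\label{thm:main}
Let $d\ge1$ and assume \ref{A1}--\ref{A5}. Let $c_{i,\init}\in\fsC^\infty(\overline\Omega)$ be non-negative compatible data with $\sup_ii^k\|c_{i,\init}\|_{\fsC^l(\overline\Omega)}<\infty$ for all $k,l\in\N$. Then \eqref{eq:system} has a non-negative classical solution $c$ on $\R_+\times\Omega$ with the following properties.
\begin{enumerate}[label={\textup{(\roman*)}}]
\item For all $T>0$ and $k,l\in\N$, the quantity $\sup_ii^k\|c_i\|_{\fsC^l([0,T]\times\overline\Omega)}$ is bounded in terms of $k$, $l$, $T$, $\Omega$, the parameters and the initial data.
\item There is no gelation: $\int_\Omega\sum_iic_i(t)=\int_\Omega\sum_iic_{i,\init}$ for all $t\ge0$.
\item On each interval $[0,T]$, $c$ is the only non-negative classical solution whose total mass never exceeds the initial mass.
\end{enumerate}
\end{theo}

The case $d\le2$ is \cite[Theorem~1]{Bou26}. We also recover \cite[Theorem~2]{Bou26}, which treats $d\le4$ under the stronger conditions $a_{i,j}\le C_a\,ij\,(i+j)^{-2-\eta}$ and $B_i\le C_Bi^{-1-\eta}$, $\eta>0$.

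\begin{rema}\label{rem:class}
In \cite{Bou26}, uniqueness is stated with no condition on the behaviour of solutions for large $i$. Some condition has to be understood, since \ref{A1}--\ref{A5} allow non-zero classical solutions with zero initial data. The class in \textup{(iii)} contains every classical solution, of any sign, that satisfies the bounds in \textup{(i)}. Both facts are checked in Appendix~\ref{sec:class}.
\end{rema}

The proof is built on the following estimate, in which $P_s=e^{s\Delta}$ is the Neumann heat semigroup of $\Omega$.

\begin{prop}\label{prop:key}
Let $u\ge0$ and $v$ be functions on $[0,T]\times\overline\Omega$, of class $\fsC^1$ in $t$ and $\fsC^2$ in $x$, such that
\[
\partial_tu=\Delta v,\qquad \Dl u\le v\le\Du u,\qquad \nabla v\cdot n=0\ \text{ on }\partial\Omega.
\]
There are $\alpha\in(0,1)$ and $C>0$, depending only on $\Omega$, $\Dl$ and $\Du$, such that
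\[
\|P_su(t)\|_\infty\le C\Big(1+\frac ts\Big)^{1-\alpha}\|u(0)\|_\infty
\qquad\text{for } s>0,\ t\in[0,T].
\]
\end{prop}

What matters is that the right-hand side is integrable at $s=0$. For the mass density $\rho_1=\sum_iic_i$, the potential $\int_0^rP_s\rho_1\dd s$ is therefore uniformly small when $r$ is small. We use this twice. Taking the potential as a weight bounds all moments in $\fsL^1$. Duhamel's formula, on a time interval that shrinks with $i$, then turns these bounds into $\fsL^\infty$ bounds in one step.

\subsection{Comparison with the literature}

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} for $d\le2$ is Bouton's \cite{Bou26}, which develops the duality method of \cite{CDF10,BDF17}. It first bounds $\rho_1$ in $\fsL^p$ for some $p>2$ by the improved duality lemma of \cite{CDF14}, which relies on maximal regularity. A second duality lemma, for equations with a potential, puts the higher moments in $\fsL^2$. An iteration of $\fsL^p$--$\fsL^q$ smoothing estimates then reaches $\fsL^\infty$. For $d=3,4$ a separate and longer argument combines a H\"older estimate and an interpolation inequality from \cite{BDD25} with an induction on the moments. We need none of these steps. The only outside result behind our moment bounds is the classical Gaussian estimate for the Neumann heat kernel.

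Several of our ideas have earlier sources. Hammond and Rezakhanlou \cite[Theorem~1.1]{HR07} paired a moment with the Newtonian potential of the mass, for pure coagulation on $\R^d$. Lemma~\ref{lem:L1} is a version of their computation. They obtain the required smallness from the hypothesis $a_{i,j}=o\big((i+j)(d_i+d_j)\big)$, whereas we obtain it from the potential itself. For non-increasing $d_i$, they also pass from integral to uniform moment bounds, and they prove mass conservation under \ref{A2} and \ref{A5}, see \cite[Theorems~1.2 and~1.3]{HR07}.

Proposition~\ref{prop:key} is a counterpart of the known H\"older continuity of $\int_0^tv$. Regularity of this kind was used for finite reaction-diffusion systems in \cite{CGV19,FMT20}, and \cite{BDD25} derives it from a comparison with the heat equation and a local decay of oscillations. We keep the idea of comparing with constant diffusion rates. However, we work at a single point $x$ and conclude by Widman's hole-filling trick \cite{Wid71}, so that no localization is needed. The smallness that results is the Kato condition from the theory of Schr\"odinger semigroups \cite{AS82}, where the absorption used in Lemma~\ref{lem:Linf} is also familiar.

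Uniqueness follows from a weighted $\fsL^1$ estimate, as in \cite{BC90,HR07}. As in \cite{Nor99}, only one of the two solutions needs a second moment. The device of estimating only the positive part of their difference is known from the Boltzmann equation, see \cite{Lu99}.

\subsection{Plan of the paper and notations}

Section~\ref{sec:key} contains the proof of Proposition~\ref{prop:key}, and Section~\ref{sec:moments} the moment bounds. Existence, smoothness and uniqueness are deduced in Section~\ref{sec:end}. Appendix~\ref{sec:class} justifies Remark~\ref{rem:class} and is not used in the proof.

We set $\rho_k:=\sum_ii^kc_i$ and $\Omega_T:=[0,T]\times\overline\Omega$, and we write $\|\cdot\|_\infty$ for the supremum norm. We often use that $i+j\le2ij$, and hence $a_{i,j}\le2C_a\,ij$.

\section{Proof of Theorem \ref{thm:main}}

\subsection{A heat semigroup estimate}\label{sec:key}

The operators $P_s$ preserve positivity and constants, and
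\begin{equation}\label{eq:generator}
\Delta\int_0^rP_sf\dd s=\int_0^rP_s\Delta f\dd s=P_rf-f
\end{equation}
for $f$ in the domain of the Neumann Laplacian. Their kernel satisfies two-sided Gaussian bounds: there is $\kappa=\kappa(\Omega)\ge1$ such that, for $s>0$ and $x,y\in\Omega$,
\[
\frac{e^{-\kappa|x-y|^2/s}}{\kappa\min(s,1)^{d/2}}\le p_s(x,y)\le
\frac{\kappa\,e^{-|x-y|^2/(\kappa s)}}{\min(s,1)^{d/2}}.
\]
See \cite[Chapter~3]{GS11}, or \cite[Theorem~3.2.9]{Dav89} and \cite[Theorem~3.1]{CK15}. These results apply because the geodesic and Euclidean distances of a bounded smooth domain are comparable. The range $s\ge1$ follows from $s=1$ by the semigroup property. We only need two immediate consequences: for $f\ge0$,
\begin{align}
\|P_sf\|_\infty&\le\kappa\min(s,1)^{-d/2}\|f\|_{\fsL^1(\Omega)},\label{eq:ultra}\\
P_sf&\le\kappa^2(s'/s)^{d/2}P_{s'}f\qquad\text{whenever }s'\ge\kappa^2s.\label{eq:harnack}
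\end{align}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix $x\in\Omega$. All functions below are evaluated at this point. For $t\in[0,T]$ and $r\ge0$, let
\[
W(t,r):=\int_0^rP_su(t)\dd s+\int_0^tv(\tau)\dd\tau.
\]
Then $\partial_rW=P_ru(t)$ and, by \eqref{eq:generator}, $\partial_tW=P_rv(t)$. Hence
\[
0\le\Dl\,\partial_rW\le\partial_tW\le\Du\,\partial_rW.
\]
So $W$ is non-decreasing in both variables, and differentiation in $\tau$ shows that
\begin{equation}\label{eq:cone}
W(t-\tau,r+\Dl\tau)\le W(t,r)\le W(t-\tau,r+\Du\tau)\qquad\text{for }0\le\tau\le t.
\end{equation}
Now fix $t$ and put $K(r):=\int_0^rP_su(t)\dd s=W(t,r)-W(t,0)$. By \eqref{eq:cone},
\begin{equation}\label{eq:back}
K(r)\le\int_{\Dl\tau}^{r+\Du\tau}P_su(t-\tau)\dd s\qquad\text{for }0\le\tau\le t.
\end{equation}

If $r>t$, the choice $\tau=t$ gives
\begin{equation}\label{eq:large}
K(r)\le(1+\Du)\,r\,\|u(0)\|_\infty.
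\end{equation}

If $0<r\le t$, we choose $\tau=r$. Let $L:=\kappa^2(1+\Du)$ and $M:=L+1$. For $s\in[\Dl r,(1+\Du)r]$ and $s'\in[Lr,Mr]$ we have $\kappa^2\le s'/s\le M/\Dl$. Thus \eqref{eq:back} and \eqref{eq:harnack} give, with $A:=L(M/\Dl)^{d/2}$,
\[
K(r)\le A\int_{Lr}^{Mr}P_{s'}u(t-r)\dd s'=A\big[W(t-r,Mr)-W(t-r,Lr)\big].
\]
By monotonicity and \eqref{eq:cone},
\[
W(t-r,Mr)\le W(t,Mr),\qquad W(t-r,Lr)\ge W(t-r,r+\Du r)\ge W(t,r).
\]
Therefore $K(r)\le A[K(Mr)-K(r)]$. Picking $\alpha\in(0,1)$ with $\frac A{1+A}\le M^{-\alpha}$, we get
\begin{equation}\label{eq:small}
K(r)\le M^{-\alpha}K(Mr)\qquad\text{for }0<r\le t.
\end{equation}

Given any $r>0$, let $r'$ be the first of the numbers $r,Mr,M^2r,\dots$ to exceed $t$. Then $r'\le M(r+t)$, and \eqref{eq:small} and \eqref{eq:large} yield
\[
K(r)\le(r/r')^\alpha K(r')\le Cr^\alpha(r+t)^{1-\alpha}\|u(0)\|_\infty.
\]
Finally, averaging \eqref{eq:harnack} over $s'\in[\kappa^2s,2\kappa^2s]$ gives $P_su(t)\le Cs^{-1}K(2\kappa^2s)$, and the result follows.
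\end{proof}

\subsection{Bounds on the moments}\label{sec:moments}

For $N\in\N^*$, we replace $a_{i,j}$ by $a_{i,j}\indic{i+j\le N}$ and set $c_i=0$ for $i>N$. Assumptions \ref{A1}--\ref{A5} and identity \eqref{eq:weak} remain true. What is left is a finite reaction-diffusion system with polynomial nonlinearities, in which $R_i(c)\ge0$ whenever $c\ge0$ and $c_i=0$. By the standard local theory, it has a non-negative classical solution, which can be continued as long as it stays bounded (see \cite[Lemma~1.1]{Pie10}, and \cite[Chapter~IV]{LSU68} for regularity up to $t=0$).

In this subsection $c$ denotes this solution. We fix $T>0$ and work on an interval $[0,T']\subset[0,T]$ on which $c$ exists. Constants may depend on $T$, $\Omega$, the parameters and the initial data, but not on $N$, $T'$ or $i$.

Let $\sigma:=\sum_iid_ic_i$. Then $\Dl\rho_1\le\sigma\le\Du\rho_1$, and $\partial_t\rho_1=\Delta\sigma$ by \eqref{eq:weak}. Proposition~\ref{prop:key} gives
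\begin{equation}\label{eq:kato}
\|P_s\rho_1(t)\|_\infty\le C(1+s^{\alpha-1})\qquad\text{for }s>0,\ t\in[0,T'].
\end{equation}

\begin{lemm}\label{lem:L1}
For each integer $k\ge2$, there is $C_k$ such that $\int_\Omega\rho_k(t)\le C_k$ on $[0,T']$.
\end{lemm}

\begin{proof}
For $j\le i$, the binomial formula gives $(i+j)\big((i+j)^k-i^k-j^k\big)\le2^{k+1}i^kj$. Moreover $\sum_{j<i}j^k\beta_{i,j}\le i^k$ by \ref{A4}. So \eqref{eq:weak} implies
\[
\sum_ii^kR_i(c)\le A_k\rho_1\rho_k,\qquad A_k:=2^{k+1}C_a.
\]
Let $\delta:=\Dl/A_k$ and consider the weight
\[
\varphi(t):=\delta+\int_0^rP_s\rho_1(t)\dd s.
\]
By \eqref{eq:kato}, we can fix $r>0$, independent of $N$ and $T'$, so that $\delta\le\varphi\le2\delta$. The function $\varphi(t)$ lies in the domain of the Neumann Laplacian. By \eqref{eq:generator}, $\Delta\varphi=P_r\rho_1-\rho_1$ and $\partial_t\varphi=P_r\sigma-\sigma$. Hence, for every $i$,
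\[
\partial_t\varphi+d_i\Delta\varphi\le2\Du P_r\rho_1-2\Dl\rho_1.
\]
Integrating by parts, we find
\begin{align*}
\frac{\dd}{\dd t}\int_\Omega\varphi\rho_k
&=\sum_i\int_\Omega i^kc_i\,(\partial_t\varphi+d_i\Delta\varphi)+\int_\Omega\varphi\sum_ii^kR_i(c)\\
&\le2\Du\int_\Omega\rho_kP_r\rho_1+\int_\Omega(A_k\varphi-2\Dl)\rho_1\rho_k.
\end{align*}
The last integral is non-positive because $\varphi\le2\delta$. The one before it is at most $C(1+r^{\alpha-1})\delta^{-1}\int_\Omega\varphi\rho_k$, by \eqref{eq:kato}. Gronwall's lemma concludes the proof.
\end{proof}

\begin{lemm}\label{lem:Linf}
For each $l\in\N^*$, there is $C'_l$ such that $i^lc_i\le C'_l$ on $\Omega_{T'}$ for all $i$.
\end{lemm}

\begin{proof}
Let $X:=\sup_{\Omega_{T'}}\rho_{m+1}$, which is finite since there are only $N$ species. Dropping the loss terms, and using $a_{j,i-j}\le2C_aj(i-j)$ and $\beta_{j,i}\le j$, we have
\[
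R_i(c)\le C_a\rho_1^2+C_B\rho_{m+1}\le X(C_a\rho_1+C_B).
\]
Let $r\in(0,1]$, $t\in[0,T']$ and $h:=\min(r,t)$. Duhamel's formula on $[t-h,t]$ gives
\[
c_i(t)\le P_{d_ih}\,c_i(t-h)+X\int_0^h\big(C_aP_{d_is}\,\rho_1(t-s)+C_B\big)\dd s.
\]
If $h=t$, the first term is at most $\|c_{i,\init}\|_\infty$. If $h=r$, we bound it by \eqref{eq:ultra} and Lemma~\ref{lem:L1}. The integral is controlled by \eqref{eq:kato}. Thus, for every $k\ge2$,
\[
c_i\le C(k)\,r^{-d/2}i^{-k}+C_*r^\alpha X\qquad\text{on }\Omega_{T'},
\]
where $C_*\ge1$ does not depend on $k$, and neither constant depends on $r$. We define $r$ by $C_*r^\alpha=\frac14i^{-l}$ and take $k\ge l\big(1+\frac d{2\alpha}\big)$. This gives
\begin{equation}\label{eq:absorb}
i^lc_i\le C''_l+\tfrac14X\qquad\text{on }\Omega_{T'},\text{ for all }i.
\end{equation}
Take $l=m+3$, multiply by $i^{-2}$ and sum. As $\sum_ii^{-2}\le2$, we get $X\le2C''_{m+3}+\frac12X$. So $X\le4C''_{m+3}$, and \eqref{eq:absorb} proves the lemma.
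\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{sec:end}

By Lemma~\ref{lem:Linf}, the truncated solutions, now written $c^N$, are global. On each $\Omega_T$ they decay faster than every power of $i$, uniformly in $N$.

For non-integer $\theta>0$, let $|\cdot|_\theta$ be the parabolic H\"older norm on $\Omega_T$, of order $\theta$ in $x$ and $\theta/2$ in $t$. We recall Schauder's theorem \cite[Chapter~IV, Theorem~5.3]{LSU68}. If $z$ solves the Neumann problem for $\partial_tz-D\Delta z=f$ with $D\in[\Dl,\Du]$, and the compatibility conditions hold for the time derivatives of order $\nu\le(\theta+1)/2$, then
\begin{equation}\label{eq:schauder}
|z|_{\theta+2}\le C\big(|f|_\theta+\|z(0)\|_{\fsC^{\theta+2}(\overline\Omega)}\big),
\qquad C=C(\theta,T,\Omega,\Dl,\Du).
\end{equation}
For sequences, put $|c|_{\theta,k}:=\sum_ii^k|c_i|_\theta$. Since H\"older spaces are algebras, \ref{A2}--\ref{A4} give, for the full and the truncated system alike,
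\begin{equation}\label{eq:algebra}
|R(c)|_{\theta,k}\le C(\theta,k)\big(|c|_{\theta,k+1}^2+|c|_{\theta,k+m}\big)\qquad\text{for }k\ge1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence and conservation of mass.} Let $Y:=\max_{i\le N}|c_i^N|_{5/2}$, which is finite by the local theory. The interpolation inequality $|z|_{1/2}\le C\|z\|_\infty^{4/5}|z|_{5/2}^{1/5}$ and Lemma~\ref{lem:Linf} give $|c^N|_{1/2,k}\le C(k)Y^{1/5}$ for every $k$. We apply \eqref{eq:algebra} and \eqref{eq:schauder} with $\theta=1/2$, which only requires $\nabla c_{i,\init}\cdot n=0$, and obtain $Y\le C(1+Y^{2/5})$. So $Y$ is bounded independently of $N$. By the same inequalities, so is each $|c^N|_{5/2,k}$.

By the Arzel\`a--Ascoli theorem and a diagonal extraction, a subsequence of $c_i^N$ converges uniformly on $\Omega_T$, together with one time derivative and two space derivatives, for all $i$ and $T$. The uniform decay in $i$ lets us pass to the limit in \eqref{eq:Q}, in \eqref{eq:F} and in the identity $\int_\Omega\sum_iic_i^N(t)=\int_\Omega\sum_{i\le N}ic_{i,\init}$. The limit $c$ is a global non-negative classical solution. It satisfies (ii) and inherits the bounds on $|c|_{5/2,k}$.\medskip

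\emph{Smoothness.} Suppose that $|c|_{\theta,k}$ is bounded for all $k$, for some $\theta\in\frac52+2\N$. By \eqref{eq:algebra}, so is $|R(c)|_{\theta,k}$. The compatibility conditions for the linear problem with $f=R_i(c)$ are among those assumed on the data. Hence \eqref{eq:schauder} bounds $|c|_{\theta+2,k}$ for all $k$, and (i) follows by induction.\medskip

\emph{Uniqueness.} If $z$ is a classical solution of the Neumann problem for $\partial_tz-D\Delta z=f$ with $z(0)\le0$, then testing with smooth non-decreasing approximations of $\indic{z>0}$ gives
\begin{equation}\label{eq:pospart}
\int_\Omega z_+(t)\le\int_0^t\!\int_\Omega\indic{z>0}f.
\end{equation}
Let $\tilde c$ be another solution as in (iii), and set
\[
g_i:=\min(c_i,\tilde c_i),\qquad E_i:=\sum_ja_{i,j}c_i|c_j-\tilde c_j|,\qquad
U(t):=\int_\Omega\sum_ii\,(c_i-\tilde c_i)_+(t).
\]
The function $U$ is bounded by the mass of $c$. Since $|z|=2z_+-z$, and the mass of $\tilde c$ is at most that of $c$,
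\begin{equation}\label{eq:twoU}
\int_\Omega\sum_ii\,|c_i-\tilde c_i|(t)\le2U(t).
\end{equation}
The gain terms in \eqref{eq:Q} and \eqref{eq:F} are monotone on non-negative sequences. Where $c_i>\tilde c_i$, we have $g_i=\tilde c_i$, so comparing the loss terms gives $R_i(g)-R_i(\tilde c)\le E_i$. Elsewhere $g_i=c_i$, and likewise $R_i(g)-R_i(c)\le E_i$. In both cases
\[
\indic{c_i>\tilde c_i}\big(R_i(c)-R_i(\tilde c)\big)\le R_i(c)-R_i(g)+E_i.
\]
As $0\le g\le c$, both $c$ and $g$ decay rapidly in $i$, uniformly on $\Omega_T$. Thus $\sum_iiR_i(c)=\sum_iiR_i(g)=0$ by \eqref{eq:weak}, and these series converge uniformly. We apply \eqref{eq:pospart} to $c_i-\tilde c_i$, multiply by $i$ and sum. With $a_{i,j}\le2C_aij$ and \eqref{eq:twoU}, this gives
\[
U(t)\le\int_0^t\!\int_\Omega\sum_iiE_i\le4C_a\Big(\sup_{\Omega_T}\sum_ii^2c_i\Big)\int_0^tU.
\]
By Gronwall's lemma $U=0$, and then $\tilde c=c$ by \eqref{eq:twoU}.
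\end{proof}

\appendix
\section{The uniqueness class}\label{sec:class}

\emph{A condition at large sizes is needed.} It is well known that fragmentation equations can receive mass from infinity, see for instance \cite{SLLM12}. Here is an example satisfying \ref{A1}--\ref{A5}. Take $a_{i,j}=0$ and, for $i\ge2$, $B_i=i^2$ and $\beta_{i,i-1}=i/(i-1)$, all other $\beta_{i,j}$ being zero. Let $(\tau_j)_{j\ge2}$ be independent exponential random variables with means $j^{-2}$. For $i\ge1$, let $G_i$ be the distribution function of $\sum_{j>i}\tau_j$, and put $G_0:=0$. Then $G_i(0)=0$, $G_i(t)\uparrow1$ as $i\to\infty$ for $t>0$, and
\[
G_{i-1}(t)=\int_0^tB_ie^{-B_i(t-s)}G_i(s)\dd s.
\]
So all the $G_i$ are smooth on $\R_+$, and $G_{i-1}'=B_i(G_i-G_{i-1})$. It follows that $\tilde c_i(t,x):=(G_i(t)-G_{i-1}(t))/i$ is a non-negative classical solution with zero initial data. Its mass equals $|\Omega|$ for every $t>0$.\medskip

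\emph{Rapidly decaying solutions belong to the class in} (iii). Let $\tilde c$ be a real-valued classical solution with non-negative data and $\sup_ii^k\|\tilde c_i\|_\infty<\infty$ for all $k$. It conserves mass by \eqref{eq:weak}. Write $\tilde c_i=y_i-q_i$, where $y_i$ and $q_i$ are the positive and negative parts. Then
\[
-\indic{\tilde c_i<0}R_i(\tilde c)\le\sum_{j<i}a_{j,i-j}q_jy_{i-j}-q_i\sum_ja_{i,j}\tilde c_j+F_i(q).
\]
After multiplication by $i$ and summation, the right-hand side becomes, by \ref{A1} and \ref{A4},
\[
\sum_{i,j}a_{i,j}q_i(jy_j+iq_j)=\sum_{i,j}a_{i,j}q_i\,j|\tilde c_j|
\le2C_a\Big(\sum_jj^2|\tilde c_j|\Big)\sum_iiq_i.
\]
Inequality \eqref{eq:pospart} for $-\tilde c_i$ and Gronwall's lemma give $q=0$, that is $\tilde c\ge0$.

\end{document}
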